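\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sob}{\mathcal{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rigidity of automorphic $L^p$ norms]{Rigidity of automorphic $L^p$ norms and Sobolev repulsion in rank one}
\author{Claude}
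\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose an irreducible representation of a simple Lie group is automorphic for two cocompact lattices which are not commensurable up to conjugacy. For $\mathrm{SL}_2(\R)$ we require the lattices to have algebraic traces. We prove that the two automorphic $L^p$ norms are incomparable for all large $p$, and that the two sup norms remain incomparable when a small fraction of a derivative may be lost. This carries the commensurability part of a theorem announced by Kr\"otz and Sayag in higher rank over to rank one, non-arithmetic lattices included.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statements of the results}

Let $G$ be a connected noncompact simple Lie group with finite centre and let $K$ be a maximal compact subgroup. Let $\Gamma_1$ and $\Gamma_2$ be cocompact lattices in $G$. Put $X_i=G/\Gamma_i$ and let $m_i$ be the invariant probability measure on $X_i$. The lattices are \emph{commensurable up to conjugacy} if, for some $g\in G$, the group $\Gamma_2\cap g\Gamma_1g^{-1}$ has finite index in both $\Gamma_2$ and $g\Gamma_1g^{-1}$. Throughout the paper we make the following assumption.
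\begin{itemize}
\item[(A)] If $G$ is locally isomorphic to $\mathrm{SL}_2(\R)$, then the trace of $\Ad\gamma$ is an algebraic number for every $\gamma\in\Gamma_1\cup\Gamma_2$.
\end{itemize}

Let $\pi$ be a nontrivial irreducible unitary representation of $G$ and let $V$ be its space of $K$-finite vectors. A \emph{realization} of $\pi$ on $X_i$ is an isometric $G$-equivariant map $J_i$ from the space of $\pi$ into $L^2(X_i)$. It sends smooth vectors to smooth functions, so $\xi\mapsto\|J_i\xi\|_p$ is a norm on $V$ for each $1\le p\le\infty$. We call it the \emph{automorphic $L^p$ norm}. For $p=2$ it is the norm of $\pi$ and carries no information about the lattice. Let $\Delta_K\ge0$ be the Laplacian of a bi-invariant metric on $K$ and let $D=(1+\Delta_K)^{1/2}$, acting on $V$.

\begin{thm}\label{main}
Suppose $\Gamma_1$ and $\Gamma_2$ are not commensurable up to conjugacy. Then there are $p_0<\infty$ and $s_0>0$, depending only on the two lattices, with the following property. If $J_1$ and $J_2$ are realizations of the same $\pi$ on $X_1$ and $X_2$, then
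$$\sup_{0\ne\xi\in V}\ \frac{\|J_2\xi\|_p}{\|J_1D^s\xi\|_\infty}=\infty\qquad\text{for all }p_0\le p\le\infty\text{ and }0\le s\le s_0 .$$
\end{thm}

Since $\|\cdot\|_p\le\|\cdot\|_\infty$, we obtain two rigidity statements at once.

\begin{cor}\label{cor}
Let $J_1$ and $J_2$ be realizations of $\pi$ on $X_1$ and $X_2$. Each of the following implies that $\Gamma_1$ and $\Gamma_2$ are commensurable up to conjugacy.
\begin{itemize}
\item[(i)] For arbitrarily large finite $p$ there is $C_p$ with $\|J_2\xi\|_p\le C_p\|J_1\xi\|_p$ on $V$.
\item[(ii)] For every $s>0$ there is $C_s$ with $\|J_2\xi\|_\infty\le C_s\|J_1D^s\xi\|_\infty$ on $V$.
\end{itemize}
\end{cor}

Non-commensurable lattices often share a representation. Examples come from the Jacquet--Langlands correspondence, from holomorphic quadratic differentials on any two closed hyperbolic surfaces, and from harmonic $1$-forms on closed hyperbolic manifolds of the same dimension.

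The automorphic sup norm was introduced by Bernstein and Reznikov \cite{BR}. Bernstein, Ganguly, Kr\"otz, Kuit and Sayag \cite[\S8.5]{BGKKS} asked whether it determines the lattice. For simple groups Kr\"otz and Sayag \cite{KS} recently answered this: the inequality $\|J_2\xi\|_\infty\le C\|J_1\xi\|_\infty$ forces commensurability up to conjugacy. Their proof uses Ratner's equidistribution theorem without a rate. It needs no condition on traces and allows cusp forms for non-uniform lattices. They also announce that, if $G$ has real rank at least two, a loss of fewer than $s_0$ derivatives forces $J_2$ to be a linear combination of Hecke translates of $J_1$. They call this \emph{Sobolev repulsion}. The announcement leaves out real rank one, where non-arithmetic lattices exist and property (T) may fail. Theorem~\ref{main} gives repulsion between non-commensurable lattices in every rank. As far as we know, finite $p$ has not been treated before in any rank.

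Our results have the following limits. We do not treat non-uniform lattices, or Fuchsian groups with a transcendental trace. We do not obtain the conclusion about Hecke translates when the lattices are commensurable. The constants $p_0$ and $s_0$ are not explicit, because Section~\ref{secgap} is a compactness argument.

As in \cite{KS}, we separate the two norms by an average of translates of one vector. What we need is a power saving for such averages. Write $\|g\|$ for the operator norm of $\Ad g$.

\begin{thm}\label{saving}
Suppose $\Gamma_1$ and $\Gamma_2$ are not commensurable up to conjugacy. There is $\delta\in(0,1)$, depending only on the two lattices, such that the following holds. Let $\phi_1\in C^\infty(X_1)$ have mean zero and let $0\ne\phi_2\in C^\infty(X_2)$. Then for every large $T$ there is a complex measure $\beta_T$ on $\{g\in G:\|g\|\le T\}$, of total variation at most $1$, with
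$$\sup_{x\in X_1}\Bigl|\int\phi_1(gx)\,d\beta_T(g)\Bigr|\ll T^{-\delta}\qquad\text{and}\qquad\Bigl|\int\phi_2(g\Gamma_2)\,d\beta_T(g)\Bigr|\gg1 .$$
The implied constants do not depend on $T$.
\end{thm}

Polynomial rates of equidistribution on arithmetic quotients are known in related settings. See Einsiedler, Margulis and Venkatesh \cite{EMV}, Lindenstrauss, Mohammadi and Wang \cite{LMW}, and B\'enard and He \cite{BH}. The last paper treats random walks, and we expect that it also yields Theorem~\ref{saving} when $\Gamma_1$ is arithmetic. We use none of these results, and neither lattice has to be arithmetic.

Our plan is the one familiar from \cite{BFLM} and \cite{BH}: first obtain a small positive dimension, then deduce equidistribution. The second step is carried out in Section~\ref{secshear}, by a quantitative form of the shearing in Ratner's work on joinings \cite{Ra83}. Combined with a stopping time, it makes projection theorems unnecessary. The use of almost orthogonal translates there is close to arguments of Host \cite{Ho} and Venkatesh \cite{Ve}. The first step rests on a closing lemma of Liouville type, as in \cite{EMV}, proved in Section~\ref{secclosing}. For non-arithmetic lattices this is not enough, since $\Gamma_2\cap g\Gamma_1g^{-1}$ can be Zariski dense and of infinite index. In Section~\ref{secgap} we show that these intersections are uniformly small in $\Gamma_2$, by adapting the proof of Margulis' superrigidity theorem \cite{Mar}.

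\section{Notation and preliminaries}

\subsection{Norms and metrics.}
Let $\g$ be the Lie algebra of $G$ and let $d=\dim_\R\g$. We give $\g$ the inner product defined by the Cartan involution fixing $K$, so that $\|g^{-1}\|=\|g\|$. The corresponding right invariant metric on $G$ induces a metric on each $X_i$, and
\begin{equation}\label{lip}
\operatorname{dist}(gx,gx')\le\|g\|\operatorname{dist}(x,x').
\end{equation}
We write $B(x,r)$ for open balls. Let $\Sob_\ell$ be the $C^\ell$ norm on $X_i$ defined by a basis of $\g$. Then $\Sob_\ell(\phi\psi)\ll\Sob_\ell(\phi)\Sob_\ell(\psi)$ and $\Sob_\ell(\phi(g\,\cdot))\ll\|g\|^\ell\Sob_\ell(\phi)$. Unless we say otherwise, implied constants depend only on the lattices and on the choices fixed in this section.

\subsection{Expanding horospherical subgroups.}\label{horo}
Fix $Z$ in an open Weyl chamber of a maximal abelian subspace orthogonal to the Lie algebra of $K$. Normalize $Z$ so that the largest eigenvalue of $\ad Z$ is $1$. Put $a_t=\exp(tZ)$, so that $\|a_t\|=e^{|t|}$, and let $U$ be the horospherical subgroup expanded by $a_1$. Let $\z$ be the eigenspace of $\ad Z$ for the eigenvalue $1$ and let $\pr:\g\to\z$ be the orthogonal projection. The group $U$ centralizes $\z$, and $(\ad Y)^3=0$ for $Y\in\z$. Also $\Ad(\exp Y)Z=Z-Y$. Hence
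\begin{equation}\label{expY}
\|Y\|\ll\|\exp Y\|\ll1+\|Y\|^2\qquad(Y\in\z).
\end{equation}

Fix a probability measure on $U$ with a smooth compactly supported density, and let $u_1,u_2,\dots$ be independent with this law. For a parameter $\tau\ge1$ put
$$g_j=a_\tau u_j,\qquad b_j=g_j\cdots g_1,\qquad b_0=e.$$
Moving the factors $a_\tau$ to the left gives $b_j=a_{j\tau}u'u_1$, where $u'\in U$ depends only on $u_2,\dots,u_j$. Conjugation by $a_{-\tau}$ contracts $U$, so $u'$ lies in a bounded set independent of $j$ and $\tau$. In particular $\|b_j\|\ll e^{j\tau}$.

If a unitary representation of $G$ has no almost invariant vectors, then its matrix coefficients at smooth vectors, or at $K$-invariant vectors, are bounded by a negative power of $\|g\|$. See \cite{Co} and \cite[\S3]{KM99}. This applies to the functions of mean zero in $L^2(X_i)$. So there are $\ell\ge1$ and $\kappa\in(0,1)$ such that, with $\Sob=\Sob_\ell$,
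\begin{equation}\label{mixing}
\Bigl|\int\phi(gx)\overline{\phi(x)}\,dm_i(x)\Bigr|\ll\|g\|^{-\kappa}\Sob(\phi)^2\qquad\text{if }\int\phi\,dm_i=0 .
\end{equation}
Expanding translates of pieces of $U$-orbits equidistribute at an exponential rate \cite[Prop.~2.4.8]{KM96}. Conditioning on $u'$, and adjusting $\ell$ and $\kappa$, we get
\begin{equation}\label{equi}
\Bigl|\Ex\,\phi(b_jx)-\int\phi\,dm_i\Bigr|\ll e^{-\kappa j\tau}\Sob(\phi)\qquad(x\in X_i,\ \phi\in C^\infty(X_i),\ j\ge1).
\end{equation}

For $0\ne w\in\g$ the map $u\mapsto\pr(\Ad(u)w)$ is a polynomial on $U$ of bounded degree. It is not identically zero. Indeed, the opposite parabolic subgroup $P^-$ preserves $\ker\pr$ and $P^-U$ is open in $G$, so otherwise $\Ad(G)w$ would span a proper nonzero ideal. By compactness of the unit sphere of $\g$ and the Remez inequality \cite{BG}, we may decrease $\kappa$ so that, writing $b_j=a_{j\tau}u$,
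\begin{equation}\label{good}
\Pb\bigl(\|\pr(\Ad(u)w)\|\le\varepsilon\|w\|\bigr)\ll\varepsilon^\kappa\qquad(\varepsilon>0,\ j\ge1).
\end{equation}
Finally we take $\kappa$ so small that every eigenvalue of $\ad Z$ other than $1$ is at most $1-\kappa$.

\subsection{Lattices over number fields.}\label{numberfield}
Let $\KK=\C$ if $\g$ has a complex structure, and $\KK=\R$ otherwise. Fix a $\KK$-basis of $\g$, of size $N$, with algebraic structure constants. Let $\GG\subset\mathrm{SL}_N$ be the Zariski identity component of $\Aut(\g)$. It is an absolutely simple adjoint group, and $\Ad G=\GG(\KK)^\circ$ is open in $\Aut(\g)$.

If $G$ is not locally isomorphic to $\mathrm{SL}_2(\R)$, cocompact lattices are locally rigid \cite{We}. Algebraic points are dense in the representation variety, so a conjugate of $\Ad\Gamma_i$ has algebraic entries. For $\mathrm{SL}_2(\R)$ the same follows from (A), see \cite[\S3.2]{MR}. Conjugating $\Gamma_i$ does not change the $G$-space $X_i$. Since lattices are finitely generated, we may therefore assume that
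$$\Ad\Gamma_1,\ \Ad\Gamma_2\subset\GG(F)$$
for a number field $F\subset\KK$ which is dense in $\KK$ and contains the structure constants. By Borel's density theorem both groups are Zariski dense in $\GG$. They are also Zariski dense when $\Ad G$ is viewed as a real group. We call the latter property \emph{$\R$-density}.

For a place $v$ of $F$ we put $L_v=\GG(F_v)$ and write $\g_v$ for its Lie algebra.

\subsection{Invariant measures on Grassmannians.}
For a finite dimensional vector space $W$ over a local field, $\Gr(W)$ denotes the compact space of all subspaces other than $0$ and $W$. We always take $\Gr(\g)$ to consist of real subspaces.

\begin{lem}\label{furst}(cf.~\cite{Fu})
Let $\mathbb{L}$ be a connected adjoint $E$-simple group over a local field $E$ of characteristic zero, with Lie algebra $\mathfrak{l}$ over $E$. An unbounded Zariski dense subgroup of $\mathbb{L}(E)$ preserves no Borel probability measure on $\Gr(\mathfrak{l})$.
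\end{lem}

\begin{proof}
The stabilizer of a probability measure on a variety is compact modulo the subgroup fixing pointwise the Zariski closure of the support \cite{BDL}. If the stabilizer is Zariski dense, this subgroup is a normal $E$-subgroup of $\mathbb{L}$. It is proper because $\mathfrak{l}$ is irreducible. So it is trivial and the stabilizer is compact.
\end{proof}

\section{Polynomial divergence and the basic proposition}\label{secshear}

This section concerns $X=X_1$ alone and does not use (A). We let $\phi\in C^\infty(X)$ have mean zero and satisfy $\Sob(\phi)\le1$.

\subsection{Nearby points}
Under $b_j$ two nearby points move apart in a direction which is almost in $\z$. If they are stopped when their displacement is large, but not too large, then mixing makes the two values of $\phi$ almost uncorrelated.

\begin{lem}\label{shear}
There is an integer $j_0\ge5$ such that the following holds for all large $\tau$ and all $j\ge j_0$. If $x,x'\in X$ satisfy $e^{(1-j)\tau}\le\operatorname{dist}(x,x')\le e^{(4-j)\tau}$, then
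$$\bigl|\Ex\,\phi(b_jx')\overline{\phi(b_jx)}\bigr|\ll e^{-\kappa\tau/2}.$$
\end{lem}

\begin{proof}
Put $i=\lceil13/\kappa\rceil$ and $j_0=i+\lceil(8\ell+1)/\kappa\rceil$. For large $\tau$ we can write $x'=\exp(w)x$ with $\frac12e^{(1-j)\tau}\le\|w\|\le2e^{(4-j)\tau}$. Write $b_j=b'b_i$, where $b'$ is independent of $b_i$ and has the law of $b_{j-i}$. Write $b_i=a_{i\tau}u$ and put
$$Y=e^{j\tau}\pr(\Ad(u)w)\in\z .$$
Then $Y$ depends only on $b_i$, and $\|Y\|\ll e^{4\tau}$. We have
$$\Ad(b_i)w=e^{i\tau}\pr(\Ad(u)w)+O\bigl(e^{(1-\kappa)i\tau}\|w\|\bigr).$$
The map $\Ad b'$ acts on $\z$ by the scalar $e^{(j-i)\tau}$ and has norm $\ll e^{(j-i)\tau}$. Therefore
$$\Ad(b_j)w=Y+Y',\qquad\|Y'\|\ll e^{(4-\kappa i)\tau}\le e^{-9\tau}.$$

By \eqref{expY} we have $\|\exp(sY)\|\ll e^{8\tau}$ for $0\le s\le1$. As $e^{8\tau}\|Y'\|\ll1$, Duhamel's formula and Gronwall's inequality give the same bound for $\|\exp(s(Y+rY'))\|$ when $0\le r,s\le1$. The path $r\mapsto\exp(Y+rY')$ has right invariant velocity $\int_0^1\Ad(\exp s(Y+rY'))Y'\,ds$, so its length is $O(e^{-\tau})$. Since $b_jx'=\exp(Y+Y')b_jx$, we obtain
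$$\phi(b_jx')\overline{\phi(b_jx)}=\Psi_Y(b'b_ix)+O(e^{-\tau}),\qquad\text{where }\Psi_Y(y)=\phi(\exp(Y)y)\overline{\phi(y)} .$$

Now condition on $b_i$. We have $\Sob(\Psi_Y)\ll e^{8\ell\tau}$ and $\kappa(j-i)\ge8\ell+1$. So by \eqref{equi} the average of $\Psi_Y(b'b_ix)$ over $b'$ equals $\int\Psi_Y\,dm_1+O(e^{-\tau})$. By \eqref{good}, outside an event of probability $O(e^{-\kappa\tau/2})$ we have
$$\|Y\|\ge e^{j\tau}e^{-\tau/2}\|w\|\ge\tfrac12e^{\tau/2}.$$
In that case \eqref{expY} and \eqref{mixing} give $|\int\Psi_Y\,dm_1|\ll e^{-\kappa\tau/2}$. On the exceptional event we use $|\Psi_Y|\le1$.
\end{proof}

\subsection{Measures of positive dimension}
Put $A=dj_0+2$. In the next statement it is important that $A$ does not depend on $k$.

\begin{prop}[Basic proposition]\label{basic}
Let $k>\max(j_0,4/\kappa)$ be an integer and let $\tau$ be large in terms of $k$. Then every Borel probability measure $\nu$ on $X$ satisfies
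$$\Ex\,\Bigl|\int\phi(b_kx)\,d\nu(x)\Bigr|\ll_k e^{-\tau/k}+e^{A\tau}\sup_{x\in X}\nu\bigl(B(x,e^{(1-k)\tau})\bigr).$$
\end{prop}

\begin{proof}
Write $\omega=(u_1,\dots,u_k)$ and $\eta=e^{-\tau/k}$. Choose a Borel function $h(\omega)$ of modulus $1$ for which $h(\omega)\int\phi(b_kx)\,d\nu(x)\ge0$. For $x\in X$ and $0\le i\le k$, let $M_i(x)$ be the function of $u_1,\dots,u_i$ obtained from $h(\omega)\phi(b_kx)$ by integrating out $u_{i+1},\dots,u_k$. For each $x$ this is a martingale bounded by $1$. The quantity to be estimated is $\int\re M_0(x)\,d\nu(x)$. Define
$$\mathcal{E}(\omega)=\{x\in X:\ \re M_i(x)\ge\eta\ \text{ for all }0\le i\le k\}.$$

\textbf{\textit{Step 1:}} Reduction to $\mathcal{E}(\omega)$.

Stop the martingale at the first $i$ with $\re M_i(x)<\eta$, or at $k$ if there is none. This gives $\re M_0(x)\le\eta+\Pb(x\in\mathcal{E}(\omega))$. Integrating against $\nu$ we get
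$$\int\re M_0(x)\,d\nu(x)\le\eta+\Ex\,\nu(\mathcal{E}(\omega)).$$
So it suffices to cover each $\mathcal{E}(\omega)$ by $O_k(e^{A\tau})$ balls of radius $e^{(1-k)\tau}$.

\textbf{\textit{Step 2:}} Covering $\mathcal{E}(\omega)$.

Fix $\omega$. Put $r_i=e^{(1-k+i)\tau}$, and let $N_i$ be the least number of balls of radius $r_i$ which cover $b_i\mathcal{E}(\omega)$. Covering all of $X$ gives $N_{k-j_0}\ll e^{dj_0\tau}$. We claim that
\begin{equation}\label{recursion}
N_i\le2\eta^{-2}N_{i+1}\qquad(0\le i<k-j_0).
\end{equation}

Put $j=k-i$, and let $B$ be a ball of radius $r_{i+1}$. By \eqref{lip} the set $g_{i+1}^{-1}B$ has diameter $\ll e^\tau r_{i+1}=e^{(3-j)\tau}$. For large $\tau$ this diameter is at most $e^{(4-j)\tau}$. Let $y_1,\dots,y_Q$ be a maximal $r_i$-separated subset of $g_{i+1}^{-1}B\cap b_i\mathcal{E}(\omega)$. As $r_i=e^{(1-j)\tau}$, Lemma~\ref{shear} applies to any two of these points.

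Keep $u_1,\dots,u_i$ fixed, resample $u_{i+1},\dots,u_k$, and put $f_q=\phi(g_k\cdots g_{i+1}y_q)$. By the definition of $\mathcal{E}(\omega)$ we have $\re\Ex(hf_q)\ge\eta$ for every $q$, with the same function $h$. The Cauchy--Schwarz inequality and Lemma~\ref{shear} give
$$Q^2\eta^2\le\Ex\,\Bigl|\sum_qf_q\Bigr|^2\le Q+O(Q^2e^{-\kappa\tau/2}).$$
Since $k>4/\kappa$, the last term is at most $Q^2\eta^2/2$ for large $\tau$. Hence $Q\le2\eta^{-2}$. The balls $B(y_q,r_i)$ cover $g_{i+1}^{-1}B\cap b_i\mathcal{E}(\omega)$, and \eqref{recursion} follows.

Iterating \eqref{recursion} gives $N_0\ll e^{dj_0\tau}(2\eta^{-2})^k=2^ke^{A\tau}$, as required.
\end{proof}

\section{Non-amenability of the action of $\Gamma_2$}\label{secgap}

In this section $G$ is adjoint, so that $\Gamma_1,\Gamma_2\subset\GG(F)$, and the two lattices are not commensurable up to conjugacy. Let $\F_i$ be a bounded Borel fundamental domain for $G/\Gamma_i$. Define the $\Gamma_2$-invariant set
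$$\Omega=\{g\Gamma_1\in X_1:\ g\in G\cap\GG(F)\ \text{ and }\ \Gamma_2\cap g\Gamma_1g^{-1}\text{ is $\R$-dense}\}.$$

\begin{prop}\label{gap}
There is no $\Gamma_2$-invariant mean on the discrete set $\Gr(\g)\sqcup\Omega$.
\end{prop}

We say that a place $v$ of $F$ is \emph{wild} for $\Gamma_i$ if $\Gamma_i$ is unbounded in $L_v$ and the inclusion $\Gamma_i\to L_v$ does not extend to a continuous homomorphism $G\to L_v$. The argument depends on whether such a place exists.

\begin{lem}\label{tame}
If no place is wild for $\Gamma_1$ or for $\Gamma_2$, then $\Omega$ is empty.
\end{lem}

\begin{proof}
Suppose $g\Gamma_1\in\Omega$, with $g\in G\cap\GG(F)$. Conjugating $\Gamma_1$ by $g$ preserves the hypothesis, so we may assume that $H=\Gamma_1\cap\Gamma_2$ is $\R$-dense.

Let $v$ be a place at which one of the lattices is unbounded. Its inclusion extends to a nontrivial continuous homomorphism $\rho:G\to L_v$. Then $v$ is archimedean and $\rho$ is proper, so $H$ is unbounded in $L_v$. Hence the other lattice is also unbounded, and its inclusion extends to some $\rho'$. Both $\rho$ and $\rho'$ become real algebraic on the algebraically simply connected cover of $G$, and they agree on $H$. Therefore $\rho=\rho'$.

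Write each $\gamma\in\Gamma_2$ as $f\lambda$ with $f\in\F_1$ and $\lambda\in\Gamma_1$. Then $f=\gamma\lambda^{-1}\in\GG(F)$. At a place as above, the image of $f$ in $L_v$ is $\rho(f)$, which is bounded independently of $\gamma$. At any other place both lattices are bounded, and hence so is $f$. Outside a fixed finite set of places both lattices are integral. It follows that only finitely many $f$ occur. So $H$ has finite index in $\Gamma_2$. It is then a lattice and has finite index in $\Gamma_1$ too, contrary to our assumption.
\end{proof}

Now fix a place $v$ and a norm on $\g_v$, Euclidean or Hermitian if $v$ is archimedean and a maximum norm otherwise. For $g\in G$ and $n\ge0$ define $\lambda_i(n,g)\in\Gamma_i$ by $a_ng\in\F_i\lambda_i(n,g)$. Restricted to $g\in\F_i$ this is a cocycle over the ergodic action of $a_1$ on $X_i$, and $\lambda_i(1,\cdot)$ takes finitely many values there. By the multiplicative ergodic theorem over $F_v$ \cite{Rag}, for almost every $g$ the limit
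$$\chi_i(g,w)=\lim_{n\to\infty}\frac1n\log\|\lambda_i(n,g)w\|_v$$
exists for all $0\ne w\in\g_v$. Its maximum $\chi_i$ is almost everywhere constant and equals $\lim\frac1n\int_{\F_i}\log\|\lambda_i(n,f)\|_v\,dm_i(f)$. Let $W_i(g)$ be the subspace consisting of $0$ and all $w$ with $\chi_i(g,w)<\chi_i$. Then
\begin{equation}\label{equivariance}
W_i(g\lambda)=\lambda^{-1}W_i(g)\qquad(\lambda\in\Gamma_i).
\end{equation}
The exponents sum to zero because $\GG\subset\mathrm{SL}_N$. So $W_i(g)\in\Gr(\g_v)$ when $\chi_i>0$.

We will twice use the following remark. If $\Gamma_1$ acts on a compact metric space $Y$, then a $G$-invariant probability measure on $(G\times Y)/\Gamma_1$ lifts to the product of Haar measure with a $\Gamma_1$-invariant probability measure on $Y$.

\begin{lem}\label{positive}(cf.~\cite[Ch.~V]{Mar})
If $\Gamma_1$ is unbounded in $L_v$, then $\chi_1>0$.
\end{lem}

\begin{proof}
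Identify the compact $G$-space $(G\times\mathbb{P}(\g_v))/\Gamma_1$ with $\F_1\times\mathbb{P}(\g_v)$. Give it the product of $m_1$ with the probability measure invariant under the isometries of $\g_v$. This measure is quasi-invariant, and we let $\varpi$ be the associated unitary representation of $G$. The squared moduli of almost invariant unit vectors would accumulate at a $G$-invariant probability measure. By the remark above and Lemma~\ref{furst}, $\varpi$ has no almost invariant vectors.

The function $\psi=\int_K\varpi(k)1\,dk$ is $K$-invariant and bounded below by a positive constant, since $K\F_1$ meets only finitely many translates of $\F_1$. As $\varpi$ preserves positivity, the decay of matrix coefficients recalled in \S\ref{horo} gives
$$\langle\varpi(a_n)1,1\rangle\ll\langle\varpi(a_n)\psi,\psi\rangle\ll e^{-cn}$$
for some $c>0$. On the other hand, the Jacobian of $l\in L_v$ on $\mathbb{P}(\g_v)$ is at least $\|l\|_v^{-2C}$ for a constant $C$. So Jensen's inequality gives
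$$\langle\varpi(a_n)1,1\rangle\ge\exp\Bigl(-C\int_{\F_1}\log\|\lambda_1(n,f)\|_v\,dm_1(f)\Bigr).$$
Hence $\chi_1\ge c/C$.
\end{proof}

\begin{lem}\label{extend}
Suppose $\sigma$ is a measurable map from $G$ to the probability measures on $L_v$ such that, for almost every $g$,
$$\sigma(\gamma g\lambda)=\gamma\,\sigma(g)\,\lambda\qquad(\gamma\in\Gamma_2,\ \lambda\in\Gamma_1).$$
Then $v$ is wild for neither lattice.
\end{lem}

\begin{proof}
Taking inverses in $G$ and in $L_v$ exchanges the roles of the lattices. So it suffices to assume that $\Gamma_1$ is unbounded in $L_v$ and to extend its inclusion to $G$. By Lemma~\ref{positive}, $W_1$ takes values in $\Gr(\g_v)$.

Choose $f_1\in\F_1$ and $f_2\in\F_2$ independently with laws $m_1$ and $m_2$, and then choose $l\in L_v$ with law $\sigma(f_2^{-1}f_1)$. Write $a_nf_i=f_i'\lambda_i(n,f_i)$ and put
$$l_n=\lambda_2(n,f_2)\,l\,\lambda_1(n,f_1)^{-1}.$$
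Given $(f_1,f_2)$, the law of $l_n$ is $\sigma(f_2'^{-1}f_1')$. The pair $(f_1',f_2')$ has the same law as $(f_1,f_2)$, so $l_n$ has the same law as $l$. By Fatou's lemma, almost surely some subsequence of $(l_n)$ is bounded. Since $\lambda_2(n,f_2)lw=l_n\lambda_1(n,f_1)w$, we get $\chi_2(f_2,lw)=\chi_1(f_1,w)$ for all $w\ne0$. Therefore $\chi_1=\chi_2$ and $lW_1(f_1)=W_2(f_2)$.

By \eqref{equivariance} and the equivariance of $\sigma$, the same identity holds for almost every pair $(f_1,f_2)$ in $G\times G$ and $\sigma(f_2^{-1}f_1)$-almost every $l$. Substitute $f_1=f_2g$ and apply Fubini's theorem. We find that for almost every $g\in G$ there is $l\in L_v$ with
\begin{equation}\label{oneorbit}
l\,W_1(fg)=W_2(f)\qquad\text{for almost every }f\in G.
\end{equation}

Let $\mathcal{M}$ be the space of classes of measurable maps $G\to\Gr(\g_v)$, with the topology of local convergence in measure. It carries commuting continuous actions of $G$, by right translations $R_g$, and of $L_v$. By \eqref{oneorbit}, $R_gW_1\in L_vW_2$ for all $g$ in a conull set $\mathcal{A}$. Given any $g\in G$, choose $g'\in\mathcal{A}$ with $gg'\in\mathcal{A}$. Then
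$$R_g(L_vW_2)=R_g(L_vR_{g'}W_1)=L_vR_{gg'}W_1=L_vW_2 .$$
So this $L_v$-orbit is $G$-invariant, and it contains $W_1$.

The stabilizer of $W_1$ in $L_v$ fixes the essential range of $W_1$ pointwise. That range is $\Gamma_1$-invariant by \eqref{equivariance}, so the algebraic subgroup fixing it pointwise is normal in $\GG$. This subgroup is proper, hence trivial. Thus for each $g\in G$ there is a unique $\rho(g)\in L_v$ with $R_gW_1=\rho(g)^{-1}W_1$. The map $\rho$ is a homomorphism with closed graph, so it is continuous. By \eqref{equivariance} it extends the inclusion of $\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
An invariant mean on $\Gr(\g)$ would give an invariant probability measure on this compact space, which Lemma~\ref{furst} forbids. So suppose there is a $\Gamma_2$-invariant mean on $\Omega$. By Lemma~\ref{tame} some place $v$ is wild for one of the lattices.

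The group $L_v$ is closed in $\mathrm{PGL}(\g_v)$. Let $\overline{L}_v$ be its closure in $\mathbb{P}(\operatorname{End}\g_v)$, so that the points of $\overline{L}_v\setminus L_v$ are classes of nonzero singular maps. Consider the compact space $(G\times\overline{L}_v)/\Gamma_1$, where $\Gamma_1$ acts diagonally on the right and $\Gamma_2$ acts diagonally on the left. The map $g\Gamma_1\mapsto(g,g)\Gamma_1$ from $\Omega$ to this space is $\Gamma_2$-equivariant. It sends the mean to a $\Gamma_2$-invariant probability measure $\zeta$.

\textbf{\textit{Step 1:}} $\zeta$ is carried by $(G\times L_v)/\Gamma_1$.

Otherwise restrict $\zeta$ to the singular part and normalize. If $\Gamma_2$ is unbounded in $L_v$, the map $(g,l)\Gamma_1\mapsto\operatorname{im}l$ produces a $\Gamma_2$-invariant probability measure on $\Gr(\g_v)$. This contradicts Lemma~\ref{furst}. If $\Gamma_1$ is unbounded in $L_v$, the map $(g,l)\mapsto(g,\ker l)$ produces a $\Gamma_2$-invariant probability measure on $(G\times\Gr(\g_v))/\Gamma_1$, where $\Gamma_2$ now acts on the first factor only. Averaging over $G/\Gamma_2$ makes this measure $G$-invariant. Hence $\Gamma_1$ preserves a probability measure on $\Gr(\g_v)$, again contradicting Lemma~\ref{furst}.

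\textbf{\textit{Step 2:}} $\zeta$ projects to $m_1$ on $X_1$.

The $\Gamma_2$-invariant probability measures on $X_1$ correspond to the probability measures on $X_1\times X_2$ invariant under the diagonal copy of $G$. By Ratner's theorem \cite{Ra91} the ergodic ones among the latter are homogeneous. The diagonal is a maximal connected subgroup of $G\times G$. So such a measure is either $m_1\times m_2$ or the invariant probability measure on one orbit of the diagonal. The second case would make the lattices commensurable up to conjugacy.

\textbf{\textit{Step 3:}} Conclusion.

Lift $\zeta$ to $G\times L_v$ and disintegrate it over $G$. By Steps 1 and 2 the conditional measures form a map $\sigma$ as in Lemma~\ref{extend}. So $v$ is wild for neither lattice, which is a contradiction.
\end{proof}

\section{A closing lemma and non-concentration}\label{secclosing}

\begin{prop}\label{nonconc}
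Suppose $\Gamma_1$ and $\Gamma_2$ are not commensurable up to conjugacy. There are a finitely supported probability measure $\mu$ on $\Gamma_2$ and constants $M,c>0$ such that, for all large $n$ and all $x,x'\in X_1$,
$$\mu^{*n}\{\gamma:\ \gamma x\in B(x',e^{-Mn})\}\le e^{-cn}.$$
\end{prop}

The projection $X_1\to\Ad G/\Ad\Gamma_1$ is equivariant and does not increase distances, so we may assume that $G$ is adjoint. Passing to a subgroup of finite index, we may also assume that $\Gamma_2$ is torsion free. Let $\mu$ be the uniform measure on a finite symmetric generating set of $\Gamma_2$ which contains $e$. The next lemma is the place where algebraic entries are indispensable to our argument.

\begin{lem}\label{closing}
There is $M_0>0$ such that the following holds for all large $n$ and all $x\in X_1$. The group $H$ generated by
$$\Sigma=\{\gamma\in\supp\mu^{*2n}:\ \operatorname{dist}(\gamma x,x)\le e^{-M_0n}\}$$
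fixes a point of $\Gr(\g)\sqcup\Omega$.
\end{lem}

\begin{proof}
Suppose $H$ fixes no point of $\Gr(\g)$. Then $H$ is nontrivial, hence infinite. The Lie algebra of its real Zariski closure is nonzero and $H$-invariant, so it equals $\g$. Thus $H$ is $\R$-dense.

Below, $C_1,C_2,\dots$ are constants independent of $n$, $x$ and $M_0$. Write $x=g\Gamma_1$ with $g\in\F_1$. For $\gamma\in\Sigma$ there is $\lambda_\gamma\in\Gamma_1$ with $\operatorname{dist}(\gamma g,g\lambda_\gamma)\le e^{-M_0n}$. Then $\operatorname{dist}(\lambda_\gamma,e)\ll n$. Since $\Gamma_1$ is cocompact, $\lambda_\gamma$ has word length at most $C_1n$. In terms of $N\times N$ matrices we have $\|\gamma g-g\lambda_\gamma\|\le e^{(C_2-M_0)n}$.

Consider the linear system
\begin{equation}\label{system}
\gamma W=W\lambda_\gamma\qquad(\gamma\in\Sigma)
\end{equation}
in an unknown $N\times N$ matrix $W$ over $\KK$. Its coefficients lie in $F$. They have a common denominator at most $e^{C_3n}$, and all their Galois conjugates are at most $e^{C_3n}$ in absolute value. Minors of the system have size at most $N^2$. Taking norms to $\mathbb{Q}$, we see that every nonzero minor has absolute value at least $e^{-C_4n}$.

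Choose a nonzero minor of maximal size. Solve the corresponding equations for the corresponding unknowns, giving the other unknowns the values they have in $g$. The remaining equations are linear combinations of the chosen ones. By Cramer's rule we obtain a solution of \eqref{system} with $\|W-g\|\le e^{(C_5-M_0)n}$. Take $M_0=C_5+1$. For large $n$ the matrix $W$ is then invertible and as close to $g$ as we wish, uniformly in $x$. The solution space is defined over $F$ and $F$ is dense in $\KK$, so after a small perturbation we may assume that $W\in\mathrm{GL}_N(F)$.

By \eqref{system} we have $W^{-1}HW\subset\Gamma_1$. As $H$ is Zariski dense in $\GG$, the matrix $W$ normalizes $\GG$ and hence $\ad\g$. Define $g'\in\Aut(\g)$ by $\ad(g'Y)=W(\ad Y)W^{-1}$. This automorphism is defined over $F$ and is close to $g$. Since $G$ is open in $\Aut(\g)$, we have $g'\in G\cap\GG(F)$. Conjugation by $g'$ and conjugation by $W$ agree on $\GG$. Therefore $H\subset\Gamma_2\cap g'\Gamma_1g'^{-1}$. So $g'\Gamma_1$ belongs to $\Omega$ and is fixed by $H$.
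\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonconc}]
Let $P$ be the averaging operator of $\mu$ on $\ell^2(\Gr(\g)\sqcup\Omega)$. It is self-adjoint and $\mu(e)>0$. If its norm were $1$, there would be almost invariant unit vectors, and their squared moduli would accumulate at an invariant mean. So Proposition~\ref{gap} gives $\|P\|\le e^{-c}$ for some $c>0$.

Put $M=M_0+1+\max_{\gamma\in\supp\mu}\log\|\gamma\|$. Let $S$ be the set of $\gamma\in\supp\mu^{*n}$ with $\gamma x\in B(x',e^{-Mn})$. By \eqref{lip} we have $S^{-1}S\subset\Sigma$. Let $y$ be the fixed point of $H$ given by Lemma~\ref{closing}. Since $\mu$ is symmetric,
$$\mu^{*n}(S)^2\le\mu^{*2n}(H)\le\langle P^{2n}\delta_y,\delta_y\rangle\le e^{-2cn}.\qedhere$$
\end{proof}

\section{Proofs of Theorems~\ref{saving} and~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{saving}]
Let $\mu$, $M$ and $c$ be as in Proposition~\ref{nonconc}. Fix an integer $k>\max(j_0,4/\kappa)$ with $k-1\ge2M(A+1)/c$. For large $\tau$ put $n=\lceil(A+1)\tau/c\rceil$, so that $Mn\le(k-1)\tau$. Let $\gamma$ have law $\mu^{*n}$ and be independent of $b_k$. There is $C\ge1$, depending only on the lattices, such that $\|b_k\gamma\|\le e^{C\tau}$ for all large $\tau$. Given $T$, define $\tau$ by $T=e^{C\tau}$, and put $\delta=1/(kC)$.

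We may assume $\Sob(\phi_1)\le1$ and $\|\phi_2\|_\infty\le1$. Define $\beta_T$ by
$$\int f\,d\beta_T=\Ex\bigl[\overline{\phi_2(b_k\Gamma_2)}\,f(b_k\gamma)\bigr].$$
It has total variation at most $1$ and is supported on $\{\|g\|\le T\}$. Since $\gamma\in\Gamma_2$, we get from \eqref{equi} that
$$\int\phi_2(g\Gamma_2)\,d\beta_T(g)=\Ex\,|\phi_2(b_k\Gamma_2)|^2\longrightarrow\|\phi_2\|_2^2>0\qquad(T\to\infty).$$

Now let $x\in X_1$ and let $\nu$ be the law of $\gamma x$. By Proposition~\ref{nonconc}, every ball of radius $e^{(1-k)\tau}$ has $\nu$-measure at most $e^{-cn}\le e^{-(A+1)\tau}$. Proposition~\ref{basic} gives
$$\Bigl|\int\phi_1(gx)\,d\beta_T(g)\Bigr|\le\Ex\,\Bigl|\int\phi_1(b_ky)\,d\nu(y)\Bigr|\ll e^{-\tau/k}+e^{-\tau}\ll T^{-\delta},$$
uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $s_0=\delta/8$ and $p_0=8d/\delta$, and fix $s\in[0,s_0]$ and $p\in[p_0,\infty]$. In this proof implied constants may depend on everything except $T$ and the auxiliary vectors.

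Fix $0\ne\xi_0\in V$ and let $\phi_i=J_i\xi_0$. As $\pi$ is irreducible and nontrivial, $\phi_1$ has mean zero. With $\beta_T$ as in Theorem~\ref{saving}, consider the smooth vector
$$\xi_T=\int\pi(g)^{-1}\xi_0\,d\beta_T(g),\qquad\text{for which}\quad(J_i\xi_T)(x)=\int\phi_i(gx)\,d\beta_T(g).$$
We have $\Sob_1(J_2\xi_T)\ll T$ and $|J_2\xi_T(e\Gamma_2)|\gg1$. So $|J_2\xi_T|\gg1$ on a ball of radius $\gg T^{-1}$. Also $D^2$ acts as a differential operator of order two. Hence
\begin{equation}\label{three}
\|J_2\xi_T\|_p\gg T^{-d/p},\qquad\|J_1\xi_T\|_\infty\ll T^{-\delta},\qquad\|J_1D^2\xi_T\|_\infty\ll T^2 .
\end{equation}

As in \cite{KS}, we pass to $K$-finite vectors by averaging $\pi(k)\xi_T$ against a nonnegative $K$-finite approximate identity on $K$. This averaging commutes with $D^2$ and does not increase sup norms, and the images under $J_2$ converge uniformly to $J_2\xi_T$. So there is a nonzero $\xi\in V$ satisfying the three bounds in \eqref{three}.

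It remains to interpolate. For $s>0$ we have on $V$ the identity
$$D^s=c_s\int_0^\infty(1-e^{-tD^2})\,t^{-1-s/2}\,dt,$$
with a constant $c_s>0$. The operator $e^{-tD^2}$ is $e^{-t}$ times the average of $\pi(k)$ against the heat kernel of $K$. It therefore does not increase the norm $\|J_1\cdot\|_\infty$, and
$$\|J_1(1-e^{-tD^2})\xi\|_\infty\le\min\bigl(2\|J_1\xi\|_\infty,\ t\,\|J_1D^2\xi\|_\infty\bigr).$$
Integrating in $t$ gives
$$\|J_1D^s\xi\|_\infty\ll\|J_1\xi\|_\infty^{1-s/2}\,\|J_1D^2\xi\|_\infty^{s/2}\ll T^{-\delta(1-s/2)+s},$$
and this bound is trivially true for $s=0$ as well. Altogether
$$\frac{\|J_2\xi\|_p}{\|J_1D^s\xi\|_\infty}\gg T^{\delta(1-s/2)-s-d/p}\ge T^{\delta/2}.$$
Letting $T\to\infty$ proves the theorem.
\end{proof}

\end{document}
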